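\documentclass[a4paper,10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[scale=0.8]{geometry}
\usepackage{float}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\SL}{SL}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\mathrm e}
\newcommand{\ff}{\mathfrak f}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Powers of singular moduli without linear forms in logarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Riffaut proved that two distinct singular moduli $x,y$ satisfying $Ax^m+By^n=C$, with $A,B,C\in\Q^\times$ and $m,n\geq1$, have degree at most $2$, apart from two pairs of discriminants which Luca and Riffaut later excluded. Both papers bound the exponents by linear forms in logarithms and finish by computer. Starting from the same classification of the fields generated by singular moduli, we give a short proof of both results. It uses no linear forms in logarithms, and its calculations can be checked by hand.
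\end{abstract}

\section{Introduction}

Write $j$ for the modular invariant on the upper half-plane $\HH$. Its values at imaginary quadratic points $\tau$ are the \textsl{singular moduli}. The discriminant $\Delta$ of $j(\tau)$ is that of the primitive integral quadratic equation of $\tau$. By the theory of complex multiplication, the singular moduli of discriminant $\Delta$ are algebraic integers and form one Galois orbit over $\Q$, whose size is the class number $h(\Delta)$. Our reference for this theory is \cite{Cox}.

Andr\'e \cite{An} showed that an irreducible plane curve which is not a horizontal line, a vertical line or a modular curve contains only finitely many pairs of singular moduli. Effective proofs by K\"uhne \cite{Ku} and by Bilu, Masser and Zannier \cite{BMZ} were followed by the complete solution of several families of equations; see \cite{Fo} for a recent account. Allombert, Bilu and Pizarro-Madariaga \cite{ABP} solved $Ax+By=C$ with rational coefficients. Riffaut \cite[Theorem 1.5]{Ri} then allowed unknown exponents.

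\begin{theorem}[Riffaut]
\label{th:main}
Suppose that $Ax^m+By^n=C$, where $A,B,C\in\Q^\times$, the integers $m,n$ are positive, and $x=j(\tau)$, $y=j(\tau')$ are distinct singular moduli, with discriminants $\Delta$, $\Delta'$. Then $\Q(x)=\Q(y)$, and the degree $h$ of this field is at most $3$. If $h=3$, then $\{\Delta,\Delta'\}$ is $\{-23,-92\}$ or $\{-31,-124\}$.
\end{theorem}

The two exceptions were removed in \cite{LR}.

\begin{theorem}[Luca and Riffaut]
\label{th:cubic}
In Theorem \ref{th:main}, the case $h=3$ does not occur.
\end{theorem}

We know of no proofs other than the original ones. In \cite{Ri}, the results of \cite{ABP} reduce Theorem \ref{th:main} to the pairs $(\Delta,\Delta')=(-4N,-N)$ with $N\equiv7\bmod8$, and fifteen further pairs. Estimates for $j$ handle $N\geq1024$, and the smaller $N$ are examined one by one by computer. Seven values of $N$ and the fifteen pairs also require Matveev's bound for linear forms in logarithms, height estimates, an algorithm for multiplicative independence, and continued fractions. The proof of Theorem \ref{th:cubic} in \cite{LR} uses a linear form in two logarithms and another computer search.

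Our proof of Theorem \ref{th:main} never bounds the exponents. It removes them, by means of the inequality
\begin{equation}
\label{eq:power}
\bigl||z|-|z'|\bigr|^m\leq|z^m-z'^m|\leq\bigl(|z|+|z'|\bigr)^m\qquad(z,z'\in\C)
\end{equation}
and of the binomial formula. The main observation is that, for each of the seven difficult values of $N$, all the conjugates of $x$ and $y$ have the same supersingular reduction at one of the primes $3$, $7$, $13$. At such a prime, a linear relation between $1,x^m,y^n$ implies a congruence in which $m$ and $n$ no longer appear. For Theorem \ref{th:cubic}, the linear form in logarithms is replaced by the fact that a non-zero integer has absolute value at least $1$.

Several ideas are borrowed. The reduction in Subsection \ref{ssec:red} follows \cite{ABP,Ri}, and the plan of drawing two incompatible estimates for $m/n$ from the conjugates is Riffaut's. Lemma \ref{lem:padic} is a first-order form of Skolem's method \cite{Sk}. The use, in Section \ref{sec:cubic}, of a prime dividing two conjugates of $x$ comes from \cite{LR}. However, no result of \cite{Ri} or \cite{LR} is assumed. Besides classical complex multiplication, we quote an estimate from \cite{BMZ}, five entries of Weber's table of class invariants, and Proposition \ref{prop:fields} from \cite{ABP}. That proposition, whose proof uses class number results and a machine calculation, is also the starting point of \cite{Ri}. It does not involve the equation.

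Our arguments allow $C=0$. We do not treat the separate theorem of \cite{Ri} on products $x^my^n$, nor the case $x=y$, for which see \cite{BLP}.

\section{Preliminaries and main lemmas}

\subsection{Estimates for the $j$-function}

Put $q=\e^{2\pi i\tau}$.

\begin{lemma}
\label{lem:j}
If $\tau$ lies in the standard fundamental domain, then $\bigl||j(\tau)|-|q|^{-1}\bigr|\leq2079$. If $\im\tau\geq1$, then
\begin{equation}
\label{eq:449}
|j(\tau)-q^{-1}-744|\leq449.
\end{equation}
\end{lemma}

\begin{proof}
The first bound is \cite[Lemma 1]{BMZ}. The $q$-expansion of $j$ has positive coefficients, so the left side of \eqref{eq:449} is at most $j(i)-\e^{2\pi}-744=984-\e^{2\pi}<449$.
\end{proof}

\subsection{The conjugates of $j(\tau)$ and their fields}

By a form we mean a primitive positive definite binary quadratic form $(a,b,c)$. It is reduced if $-a<b\leq a<c$ or $0\leq b\leq a=c$. The reduced forms of discriminant $\Delta$ correspond bijectively to the singular moduli of discriminant $\Delta$, through $x=j((-b+\sqrt\Delta)/2a)$. We call $a$ the \emph{denominator} of $x$. By Lemma \ref{lem:j},
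\begin{equation}
\label{eq:size}
\Bigl||x|-\e^{\pi\sqrt{|\Delta|}/a}\Bigr|\leq2079.
\end{equation}
Exactly one conjugate has denominator $1$; it is called \emph{dominant}. If $h(\Delta)\geq2$, then $|\Delta|\geq15$, and by \eqref{eq:size} the dominant conjugate is more than three times as large as any other in absolute value. Hence exactly one embedding of $\Q(x)$ sends $x^m$ to the $m$-th power of the dominant conjugate. This shows that
\begin{equation}
\label{eq:field}
\Q(x^m)=\Q(x)\qquad(m\geq1).
\end{equation}

Let $K=\Q(\sqrt\Delta)$. The ring class field $H=K(x)$ is Galois over $\Q$ and unramified at the primes not dividing $\Delta$. We need two more classical facts.
\begin{itemize}
\item[(A)] If the form attached to $x$ represents a prime $p\nmid\Delta$, then the Artin symbol in $H/K$ of a prime above $p$ sends the dominant conjugate to $x$ \cite[Theorems 7.7 and 11.36]{Cox}.
\item[(B)] If $3$ is inert in $K$, then $x$ lies in every prime of $H$ above $3$. Indeed, its reduction is supersingular by Deuring's theorem \cite[Chapter 13, Theorem 12]{La}, and $0$ is the only supersingular invariant in characteristic $3$.
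\end{itemize}

\begin{proposition}[{\cite[Corollary 4.2 and Proposition 4.3]{ABP}}]
\label{prop:fields}
Suppose that singular moduli $j(\tau)$, $j(\tau')$ with discriminants $\Delta,\Delta'$ generate the same field $L$, of degree at least $3$. If $\Q(\tau)=\Q(\tau')$, then $\Delta/\Delta'\in\{1,4,1/4\}$. Otherwise, $L$ is one of the six fields of Table \ref{tab:fields} below, and $\Delta,\Delta'$ are among the discriminants listed for it.
\end{proposition}

\subsection{A parameter on the modular curve $Y_0(2)$}

Let $\ff,\ff_2$ be Weber's functions and put $s(z)=-\ff_2(z)^{24}$. Weber's identities \cite[\S12.B]{Cox} give
\[
j(z)=\frac{(s(z)-16)^3}{s(z)},\qquad j(2z)=\frac{(256-s(z))^3}{s(z)^2},\qquad s(z)=\frac{2^{12}}{\ff(2z+1)^{24}}.
\]
Let $N\equiv7\bmod8$ with $N\geq23$. Take $z=(-1+\sqrt{-N})/2$, and write $x=j(2z)$, $y=j(z)$, $s=s(z)$. Thus $x$ and $y$ are the dominant singular moduli of discriminants $-4N$ and $-N$, and
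\begin{equation}
\label{eq:param}
x=\frac{(256-s)^3}{s^2}=1728-\frac{(s-64)(s+512)^2}{s^2},\qquad
y=\frac{(s-16)^3}{s}=1728+\frac{(s-64)(s+8)^2}{s}.
\end{equation}

\begin{lemma}
\label{lem:s}
With this notation, the following hold.
\begin{itemize}
\item[\rm(i)] The number $s$ is an algebraic integer, and $\Q(s)=\Q(y)$.
\item[\rm(ii)] If $N\equiv1\bmod3$, then $(s-1)/9$ is an algebraic integer.
\item[\rm(iii)] If $N\geq71$ and $(x',y')$ is a conjugate of $(x,y)$ in which $y'$ has denominator $2$, then $x'$ has denominator $8$.
\end{itemize}
\end{lemma}

Part (ii) is a form of Berwick's congruence $y\equiv1728\bmod3^6$; see \cite{Be,GZ}.

\begin{proof}
Let $\Phi_2$ be the modular polynomial of level $2$. The roots of $\Phi_2(T,y)$ are $x$ and $y_\pm=j((\pm1+\sqrt{-N})/4)$. They are distinct, as $y_\pm$ are the two conjugates of $y$ of denominator $2$. Only $x$ has discriminant $-4N$. Each root has the form $j(2\gamma z)$ with $\gamma\in\SL(2,\Z)$. Therefore $T\mapsto(256-T)^3/T^2$ maps the roots of the cubic $(T-16)^3-yT$ bijectively onto $\{x,y_+,y_-\}$.

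(i) The number $s$ is a root of this monic cubic. An automorphism of $\overline\Q$ which fixes $y$ must fix $x$, and hence $s$. Conversely, $y\in\Q(s)$.

(ii) Since $x,y_\pm$ lie in $H=\Q(\sqrt{-N},y)$, the cubic splits in $H$. Its discriminant is $4y^2(y-1728)$, so \eqref{eq:param} shows that $(s-64)/s$ is a square in $H$. At any prime of $H$ above $3$, fact (B) gives $s\equiv16\equiv64$. The valuation of $s-64$ is then positive and even. Since $3$ is unramified in $H$, we get $s\equiv64\equiv1\bmod9$.

(iii) Choose $b\in\{1,3\}$ such that $c=(b^2+N)/8$ is odd. After a complex conjugation, we may assume that $y'=j((-b+\sqrt{-N})/4)$. Then $j((-b+\sqrt{-N})/8)$ is a root of $\Phi_2(T,y')$. It is attached to the reduced form $(8,2b,c)$, of discriminant $-4N$, so it equals $x'$.
\end{proof}

\subsection{Removing the exponents modulo a prime}

We write $\Z_{(p)}$ for the localization of $\Z$ at a prime $p$.

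\begin{lemma}
\label{lem:padic}
Let $r\geq4$ be a power of $p$, and let $\Lambda$ be a $\Z_{(p)}$-subalgebra of a number field. Suppose that
\[
x=\lambda(1+\mu X),\qquad y=\lambda(1+\mu Y),
\]
where $\lambda,\mu$ are non-zero integers, $X,Y\in\Lambda$, and $\mu X^2,\mu Y^2\in r\Lambda$. If $1,x^m,y^n$ are linearly dependent over $\Q$ for some $m,n\geq1$, then $1,X,Y$ are linearly dependent over $\F_p$ in $\Lambda/p\Lambda$.
\end{lemma}

\begin{proof}
Put
\[
U=\frac{(1+\mu X)^m-1}{\mu m}=X+\sum_{k=2}^m\binom{m-1}{k-1}\frac{\mu^{k-1}X^k}{k}.
\]
For $k\geq2$, the element $\mu^{k-1}X^k$ is divisible in $\Lambda$ by $r^{\lfloor k/2\rfloor}$, which is a power of $p$ greater than $k$. Hence $U\in X+p\Lambda$. In the same way, $V=((1+\mu Y)^n-1)/(\mu n)$ lies in $Y+p\Lambda$. By assumption, $1,U,V$ satisfy a linear relation with coprime integer coefficients. Reduce it modulo $p$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}

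\subsection{Reduction}
\label{ssec:red}

The equation and \eqref{eq:field} give $\Q(x)=\Q(x^m)=\Q(y^n)=\Q(y)$. Call this field $L$, and assume that its degree $h$ is at least $3$. Let $(x_i,y_i)$, $0\leq i<h$, be the conjugates of $(x,y)$, and put $u_i=x_i^m$, $v_i=y_i^n$. By \eqref{eq:field}, the $u_i$ are distinct, and so are the $v_i$. Conjugating the equation, we find
\begin{equation}
\label{eq:slope}
\frac{v_i-v_k}{u_i-u_k}=-\frac AB\qquad(i\neq k).
\end{equation}

\begin{lemma}
\label{lem:largest}
Let $I$ be a set of at least three indices, and let $i,k\in I$. Suppose that $|x_i|>3|x_l|$ for all $l\in I\setminus\{i\}$, and that $|y_k|>3|y_l|$ for all $l\in I\setminus\{k\}$. Then $i=k$.
\end{lemma}

\begin{proof}
Otherwise, take a third index $l\in I$. By \eqref{eq:power}, we have $|u_i-u_l|>|u_k-u_l|$ and $|v_i-v_l|<|v_k-v_l|$. This contradicts \eqref{eq:slope}.
\end{proof}

Taking all the indices for $I$, we see that the two dominant conjugates occur together. We may thus assume that $(x,y)=(x_0,y_0)$, with both coordinates dominant. Since $x\neq y$, this forces $\Delta\neq\Delta'$.

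\subsection{The case $\Q(\tau)=\Q(\tau')$}

By Proposition \ref{prop:fields} and symmetry, we may write $\Delta=-4N$ and $\Delta'=-N$. The formula $h(-4N)=\bigl(2-\bigl(\frac{-N}2\bigr)\bigr)h(-N)$, valid for $N>4$ \cite[Corollary 7.28]{Cox}, gives $N\equiv7\bmod8$. Also $N\geq23$, because $h\geq3$. So Lemma \ref{lem:s} applies, and we have to show that $N\in\{23,31\}$.

Three conjugates of $y$ have denominators $1,2,2$. Choose $b\in\{1,3\}$ with $16\mid b^2+N$. Of the two forms $(4,\pm b,(b^2+N)/16)$, at least one is reduced when $N\geq55$, and both are when $N\geq71$. In particular, $h\geq4$ for $N\geq55$.

\subsubsection{Eliminating the discriminants for which $3$ is inert}

Suppose that $N\equiv1\bmod3$ and $N\geq55$. By Lemma \ref{lem:s}, $\theta=(s-1)/9$ is an algebraic integer of degree $h\geq4$. The ring $\Lambda=\Z_{(3)}[\theta]$ is finite over $\Z_{(3)}$, so $s=1+9\theta$ is invertible in it. By \eqref{eq:param}, we have $x=1728(1+27X)$ and $y=1728(1+27Y)$, where
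\[
X=-\frac{(\theta-7)(\theta+57)^2}{64s^2}\equiv-(\theta-1)\theta^2,\qquad
Y=\frac{(\theta-7)(\theta+1)^2}{64s}\equiv(\theta-1)(\theta+1)^2\pmod{3\Lambda}.
\]
The polynomials $1$, $(T-1)T^2$, $(T-1)(T+1)^2$ are linearly independent over $\F_3$, and so are the elements $1,\theta,\theta^2,\theta^3$ of $\Lambda/3\Lambda$. Hence $1,X,Y$ are linearly independent in $\Lambda/3\Lambda$. This contradicts Lemma \ref{lem:padic}, with $r=\mu=27$.

\subsubsection{Eliminating big discriminants}

Suppose that $N\not\equiv1\bmod3$ and $N\geq71$. Put $R=\e^{\pi\sqrt N}>\e^{26.4}$. By \eqref{eq:size}, a conjugate of denominator $a$ has absolute value within $2079$ of $R^{2/a}$ in the case of $x$, and of $R^{1/a}$ in the case of $y$.

Let $y_1$ have denominator $2$. By Lemma \ref{lem:s}(iii), $x_1$ has denominator $8$. By the same lemma, $y_i$ has denominator at least $3$ whenever that of $x_i$ is neither $1$ nor $8$. We claim that two further conjugates can be numbered so that $y_2,y_3$ have denominators at least $3$, while $x_2,x_3$ have denominators $a<a'$ satisfying
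\[
3\leq a\leq9,\qquad S:=R^{2/a}\geq\e^{10}.
\]
\begin{itemize}
\item Let $9\nmid N$. The reduced forms of discriminant $-4N$ with first coefficient $3$ are $(3,\pm2,(N+1)/3)$ or $(3,0,N/3)$, and none has first coefficient $2$. Take $a=3$. At least three of the $y_i$ have denominator $\geq3$: two have denominator $4$, and one comes from $(3,1,(N+1)/12)$ or $(3,3,(N+9)/12)$. One of the three corresponding $x_i$ has denominator $a'>3$.
\item Let $9\mid N$, so that $N=135$, $N=207$ or $N\geq279$. For $N=135$, take $x_2,x_3$ attached to $(5,0,27)$ and $(9,6,16)$. For $N=207$, use $(9,0,23)$ and $(13,2,16)$. For $N\geq279$, use one of $(9,0,N/9)$, $(9,6,1+N/9)$ which is primitive, and $(16,2b,(b^2+N)/16)$, where $b\in\{1,3,5,7\}$ satisfies $b^2+N\equiv16\bmod32$.
\end{itemize}
In each case $2\pi\sqrt N/a>10$, which proves the claim.

We have $2079<0.1S$ and $R^{2/a'}\leq S^{0.9}\leq S/\e$. Hence
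\begin{gather*}
|x_1|\leq R^{1/4}+0.1S,\qquad|x_2|\geq0.9S,\qquad|x_3|\leq0.5S,\\
|y_2|,|y_3|\leq1.5R^{1/3},\qquad|y_1|-|y_3|\geq0.9R^{1/2}.
\end{gather*}
Since $R^{2/9}\leq S\leq R^{2/3}$, relations \eqref{eq:power} and \eqref{eq:slope} yield
\begin{gather*}
\bigl(0.3R^{1/6}\bigr)^n\leq\left|\frac{v_1-v_3}{v_2-v_3}\right|=\left|\frac{u_1-u_3}{u_2-u_3}\right|\leq\left(\frac{R^{1/4}+0.6S}{0.4S}\right)^m\leq\bigl(4R^{1/36}\bigr)^m,\\
R^m\leq\left|\frac{u_0-u_3}{u_1-u_3}\right|=\left|\frac{v_0-v_3}{v_1-v_3}\right|\leq\bigl(2R^{1/2}\bigr)^n.
\end{gather*}
As $R^{5/36}>38$, the first line gives $n<m$. The second gives $m<n$, a contradiction.

\subsubsection{Eliminating small discriminants}

Apart from $23$ and $31$, only $N=39,47,63$ remain. We have $s=w^{-24}$, where $w=\ff(\sqrt{-N})/\sqrt2$ is known from Weber's table \cite[Tabelle VI]{We}. For $N=23,31,47$, the number $w$ is a root of
\[
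T^3-T-1,\qquad T^3-T^2-1,\qquad T^5-T^3-2T^2-2T-1,
\]
respectively. For $N=39,63$, the number $w^3$ is a root of
\[
T^4-3T^3-4T^2-2T-1,\qquad T^4-8T^3+T+1,
\]
respectively. Raising the roots to the power $-24$ or $-8$ gives the polynomials $F$ of Table \ref{tab:F}. Each has degree $h(-N)$, so it is the minimal polynomial of $s$. The first two rows are needed only in Section \ref{sec:cubic}.

\begin{table}[H]
\caption{The minimal polynomial of $s$}
\label{tab:F}
\small
\[
\begin{array}{c|l|c|l}
N&F&p&F\bmod p\\ \hline
23&T^3+22T^2+853T-1&11&(T-5)(T-3)^2\\
31&T^3-165T^2+9642T-1&11&(T-5)(T-3)^2\\ \hline
39&T^4+140T^3+13326T^2-80941T+1&13&(T^2+5T+1)^2\\
47&T^5-355T^4+54435T^3+166565T^2+551230T-1&13&(T-1)(T^2+5T+1)^2\\
63&T^4-829T^3+323406T^2-16483204T+1&7&(T+1)^4
\end{array}
\]
\end{table}

Let $N\in\{39,47,63\}$, take $p$ from the table, and put $\Lambda=\Z_{(p)}[s]$. Then $s$ is invertible in $\Lambda$, and $\Lambda/p\Lambda=\F_p[T]/(F)$. Set
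\[
\lambda=5,\quad G=(T-1)(T^2+5T+1)\quad\text{if }p=13;\qquad
\lambda=-1,\quad G=(T-1)(T+1)^2\quad\text{if }p=7.
\]
Formulas \eqref{eq:param} become
\[
x\equiv\lambda-G(s)/s^2,\qquad y\equiv\lambda+G(s)/s\pmod{p\Lambda}.
\]
In all three cases $F$ divides $G^2$ modulo $p$. So Lemma \ref{lem:padic} applies with $\mu=1$ and $r=p$. It gives a relation $(\alpha s+\beta)G(s)=\gamma s^2$ in $\Lambda/p\Lambda$, with $\alpha,\beta,\gamma\in\F_p$ not all zero. The left side is nilpotent, so $\gamma=0$. Thus, in $\F_p[T]$, the quotient $F/\gcd(F,G)$ divides the non-zero polynomial $\alpha T+\beta$. But this quotient has degree $2$ in all three cases, a contradiction.

\subsection{The case $\Q(\tau)\neq\Q(\tau')$}

By Proposition \ref{prop:fields}, $\Delta$ and $\Delta'$ lie in the same block of Table \ref{tab:fields}, and $h$ is $4$ or $8$. For a discriminant $\Delta$ of the table, let $1=a_0<a_1<a_2\leq a_3$ be the four smallest denominators, counted with multiplicity, and put $E_i=\e^{\pi\sqrt{|\Delta|}/a_i}$. The table gives the reduced form with first coefficient $a_1$ and a prime $p$ represented by it. The last column lists the symbols $(\frac dp)$ for the displayed generators $\sqrt d$ of $L$.

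\begin{table}[H]
\caption{The six fields of Proposition \ref{prop:fields}}
\label{tab:fields}
\small
\[
\begin{array}{l|r|l|l|c|l}
L&\Delta&a_1,a_2,a_3&\text{form}&p&\text{symbols}\\ \hline
\Q(\sqrt2,\sqrt3)&-96&3,4,5&(3,0,8)&11&(-,+)\\
&-192&3,4,7&(3,0,16)&19&(-,-)\\
&-288&4,8,8&(4,4,19)&19&(-,-)\\ \hline
\Q(\sqrt3,\sqrt5)&-180&2,5,7&(2,2,23)&23&(+,-)\\
&-240&3,4,5&(3,0,20)&23&(+,-)\\ \hline
\Q(\sqrt5,\sqrt{13})&-195&3,5,7&(3,3,17)&17&(-,+)\\
&-520&2,5,10&(2,0,65)&67&(-,-)\\
&-715&5,11,13&(5,5,37)&37&(-,-)\\ \hline
\Q(\sqrt2,\sqrt5)&-120&2,3,5&(2,0,15)&17&(+,-)\\
&-160&4,5,7&(4,4,11)&11&(-,+)\\
&-280&2,5,7&(2,0,35)&37&(-,-)\\
&-760&2,5,10&(2,0,95)&97&(+,-)\\ \hline
\Q(\sqrt5,\sqrt{17})&-340&2,5,10&(2,2,43)&43&(-,+)\\
&-595&5,7,13&(5,5,31)&31&(+,-)\\ \hline
\Q(\sqrt2,\sqrt3,\sqrt5)&-480&3,4,5&(3,0,40)&43&(-,-,-)\\
&-960&3,4,5&(3,0,80)&83&(-,+,-)
\end{array}
\]
\end{table}

In every row, $E_1>\max\{20000,7E_2\}$. By \eqref{eq:size}, the conjugate of denominator $a_1$ is therefore more than three times as large as any other non-dominant conjugate. Apply Lemma \ref{lem:largest} with $I=\{1,\dots,h-1\}$. It shows that a single $\sigma\in\Gal(L/\Q)$ sends $x$ and $y$ to their second largest conjugates, which we number $x_1$ and $y_1$. By fact (A), $\sigma(\sqrt d)=(\frac dp)\sqrt d$. So $\Delta$ and $\Delta'$ have the same symbols. This leaves the four pairs of Table \ref{tab:rho}, all with $h=4$.

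For these, put
\[
\ell_i=\frac1m\log|u_i-u_{i+1}|\quad(i=0,1,2),\qquad\rho=\frac{\ell_1-\ell_2}{\ell_0-\ell_1}.
\]
By \eqref{eq:slope}, the value of $\rho$ does not change when $u_i,m$ are replaced by $v_i,n$. However the last two conjugates are numbered, \eqref{eq:power} and \eqref{eq:size} give
\begin{equation}
\label{eq:ell}
E_i-E_{i+1}-4158\leq\e^{\ell_i}\leq E_i+E_{i+1}+4158,
\end{equation}
and likewise for $y$. These bounds do not involve the exponents. Twice we need \eqref{eq:449} instead of \eqref{eq:size}.
\begin{itemize}
\item For $-288$, the forms $(8,0,9)$ and $(8,8,11)$ have $q^{-1}=\pm783.9\dots$. Hence $\e^{\ell_2}\leq1977+489$.
\item For $-715$, the forms $(11,11,19)$ and $(13,13,17)$ have $q^{-1}=-2073.0\dots$ and $q^{-1}=-640.2\dots$. Hence $\e^{\ell_2}\geq880-553$.
\end{itemize}
All the other bounds for the $\ell_i$ in Table \ref{tab:rho} come directly from \eqref{eq:ell}.

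\begin{table}[H]
\caption{The four remaining pairs}
\label{tab:rho}
\small
\[
\begin{array}{r|ccc|c||r|ccc|c}
\Delta&\ell_0\geq&\ell_1\leq&\ell_2\geq&\rho<&\Delta'&\ell_0\leq&\ell_1\geq&\ell_2\leq&\rho>\\ \hline
-192&43.53&14.54&10.79&0.130&-288&53.32&13.32&7.82&0.137\\
-240&48.66&16.25&12.05&0.130&-180&42.15&21.07&9.13&0.566\\
-715&84.00&16.81&5.78&0.165&-520&71.64&35.81&14.34&0.599\\
-120&34.41&17.22&11.41&0.339&-760&86.61&43.30&17.33&0.599
\end{array}
\]
\end{table}

In each row the two bounds for $\rho$ are incompatible. Theorem \ref{th:main} is proved. \qed

\section{Proof of Theorem \ref{th:cubic}}
\label{sec:cubic}

We keep the notation above, with $(\Delta,\Delta')=(-4N,-N)$ and $N\in\{23,31\}$. Let $s_i$ be the conjugate of $s$ corresponding to $(x_i,y_i)$. We shall prove that $11^{3m-2}\leq n<6(3m-2)$, which is impossible.

\subsection{The lower bound for $n$}

The prime $11$ is unramified in $H=\Q(\sqrt{-N},y)$. By Table \ref{tab:F}, we can choose a prime of $H$ above $11$ at which
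\[
s_0\equiv16,\qquad s_1\equiv s_2\equiv256\equiv-8.
\]
Let $\nu$ be its valuation, with $\nu(11)=1$. By \eqref{eq:param}, the numbers $x_0,y_1,y_2$ have valuation $0$, while $y_0,x_1,x_2$ have valuation at least $3$. So $\nu(u_0-u_1)=\nu(v_0-v_1)=0$, and \eqref{eq:slope} gives
\[
\nu(v_1-v_2)=\nu(u_1-u_2)\geq3m.
\]

Write $s_i=-8+11z_i$ for $i=1,2$. The residues of $z_1,z_2$ are the two roots of $F(11Z-8)/121$ modulo $11$. This polynomial is $-2Z^2+8Z+6$ for $N=23$, and $-2Z^2+Z-3$ for $N=31$. Neither its discriminant nor its linear coefficient vanishes, so $z_1^2\not\equiv z_2^2$. By \eqref{eq:param}, $(y_i-1728)/121\equiv9z_i^2$, and hence $\nu(y_1-y_2)=2$. The binomial formula now gives $\nu(y_1^n-y_2^n)=2+\nu(n)$. Therefore $n\geq11^{3m-2}$.

\subsection{The upper bound for $n$}

The complex conjugate numbers $x_1,x_2$ are attached to $(3,\pm2,8)$ if $N=23$, and to $(5,\pm4,7)$ if $N=31$. In both cases $|\im q^{-1}|>600$, so $|x_1-x_2|>1$ by \eqref{eq:449}.

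Put $R=\e^{\pi\sqrt N}>3\cdot10^6$. The product $\prod_{i<k}(u_i-u_k)/(x_i-x_k)$ is a non-zero rational integer. Its two factors with $i=0$ have absolute value at most $(|x_0|+|x_1|)^{m-1}\leq(2R^2)^{m-1}$. It follows that $|u_1-u_2|\geq(2R^2)^{2-2m}$. Together with \eqref{eq:power}, \eqref{eq:size} and \eqref{eq:slope}, this yields
\[
\left(\frac{R^{1/2}}5\right)^n\leq\left(\frac{|y_0|-|y_1|}{|y_1|+|y_2|}\right)^n\leq\left|\frac{v_0-v_1}{v_1-v_2}\right|=\left|\frac{u_0-u_1}{u_1-u_2}\right|\leq(2R^2)^{3m-2}.
\]
Since $2R^2<(R^{1/2}/5)^6$, we obtain $n<6(3m-2)$. Theorem \ref{th:cubic} is proved. \qed

\end{document}
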